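\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{para}[theorem]{}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\MT}{_{\mathrm{MT}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
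\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Cycles in the de Rham realization of $1$-motives over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogus expected that a de Rham cycle on an abelian variety over a number field is a Hodge cycle as soon as almost all crystalline Frobenii fix it. We study this prediction for $1$-motives, in all tensor degrees, and reduce it to the abelian part. We prove it over every number field when the abelian part satisfies the Mumford--Tate conjecture. In that case the Frobenius at a single place already determines the Mumford--Tate group of the $1$-motive. We also prove it without the Mumford--Tate conjecture when the abelian part is geometrically simple, the center of its endomorphism algebra is $\bQ$ or imaginary quadratic, and its reduced dimension is not a perfect power.
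\end{abstract}
\maketitle

\section{Introduction}
\subsection{A conjecture of Ogus and its mixed form}
Let $\cM=[X\to J]$ be a $1$-motive over a number field $K$. Thus $X$ is a lattice and $J$ is an extension of an abelian variety $A$, the \emph{abelian part} of $\cM$, by a torus. Abelian and semiabelian varieties are $1$-motives, and so is the first homology of any curve, possibly open or singular. Let $H=H(\cM)$ be the de Rham realization, and call the elements of the spaces $H^{\otimes i}\otimes(H^\vee)^{\otimes j}$ \emph{tensors}. A tensor over a finite extension of $K$ is an \emph{absolute Tate cycle} if almost all crystalline Frobenii $\varphi_v$ fix it. A tensor over $\bC$ is a \emph{Hodge cycle} if it is rational in the Betti realization and lies in $W_0\cap\Fil^0$. We say that \emph{Ogus' conjecture holds for $\cM$} if the two notions agree.

For abelian varieties this is \cite[Hope 4.11.3]{Og}, and Hodge cycles are known to be absolute Tate \cite{De82,Og,Bl}. Ogus proved the converse in the case of complex multiplication, and the case of endomorphisms follows from a theorem of Bost \cite{Bo}. The closest earlier work is that of Tang \cite{Ta}. She deduced Ogus' conjecture from the Mumford--Tate conjecture when $K=\bQ$ and the $\ell$-adic monodromy group $G_\ell$ is connected. Over other fields she treated several families for which the Mumford--Tate conjecture is known. For $1$-motives, Andreatta, Barbieri-Viale and Bertapelle \cite{ABB} proved the case of homomorphisms.

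\subsection{The main results}
Suppose that $A_{\bar K}$ is simple and that its endomorphism algebra has dimension $h^2$ over its center $F$. We call $n=2\dim A/(h[F:\bQ])$ the \emph{reduced dimension} of $A$.

\begin{theorem}\label{main}
Let $\cM$ be a $1$-motive over any number field, with abelian part $A$. Ogus' conjecture holds for $\cM$ if either
\begin{enumerate}
\item the Mumford--Tate conjecture holds for $A$, or
\item $A_{\bar K}$ is simple, $F$ is $\bQ$ or imaginary quadratic, and $n$ is not a perfect power.
\end{enumerate}
\end{theorem}

For $\cM=A$, case (1) contains Theorems 1.1, 1.2 and 4.2.9 of \cite{Ta}. Case (2) includes abelian varieties with $\End_{\bar K}(A)=\bZ$ and $2\dim A=\binom{4b+2}{2b+1}$, which Pink's theorem on the Mumford--Tate conjecture \cite[Thm.~5.14]{Pi} leaves out.

In case (1) one place is enough. Let $T_v$ be the Frobenius torus at $v$, and let $\Phi_v(\cM)$ be the smallest $\Qb$-subgroup of $\GL(H_{\Qb})$ whose base change contains $T_v$. Write $G\MT(\cM)$ for the Mumford--Tate group.

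\begin{theorem}\label{oneplace}
Assume that $G_\ell(A)$ is connected and that $A$ satisfies the Mumford--Tate conjecture. Then $\Phi_v(\cM)_\bC=G\MT(\cM)_\bC$ for all $v$ in a set of places of density one. In particular, a tensor over $\Qb$ fixed by the linear Frobenius at one such place is a $\Qb$-linear combination of Hodge cycles.
\end{theorem}

\subsection{Two results with no hypothesis on the abelian part}
Write $\gr\cM$ for the direct sum of the graded pieces of the weight filtration.

\begin{theorem}\label{mixed}
For any $\cM$ and almost all $v$, the group $\Phi_v(\cM)_\bC$ is the inverse image of $\Phi_v(\gr\cM)_\bC$ in $G\MT(\cM)_\bC$. Moreover, Ogus' conjecture for $A$ implies Ogus' conjecture for $\cM$.
\end{theorem}

A \emph{constituent} of $H(A)_{\Qb}$ is the image of a primitive idempotent of $\End_{\bar K}(A)\otimes\Qb$.

\begin{theorem}\label{ss}
Let $A$ be an abelian variety whose endomorphisms are defined over $K$, let $v$ be a good place, and let $V$ be a constituent. If $W\subset V$ is a $\Qb$-subspace and $\Lambda\subset V\otimes\bC_v$ is a sum of eigenspaces of the linear Frobenius, then
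$$\dim(W_{\bC_v}\cap\Lambda)\cdot\dim V\le\dim W\cdot\dim\Lambda.$$
\end{theorem}

\subsection{The ideas in the proofs}
The splittings of the weight filtration are governed by an auxiliary $1$-motive. This device comes from Jossen's paper \cite{Jo} and Deligne's appendix to it; see also Bertolin \cite{Be}. The splitting given by Frobenius is a $p$-adic logarithm \cite{ABB}, so the $p$-adic analytic subgroup theorem yields Theorem \ref{mixed}.

Theorem \ref{ss} is a crystalline counterpart of Waldschmidt's theorem \cite{Wa}. We build an auxiliary function that is $p$-adically small along an abelian subvariety of the special fiber, and we isolate $\Lambda$ by the trick of Bertrand and Masser \cite{BM}. Theorem \ref{oneplace} then follows by Tang's comparison of ranks and centralizers, with Theorem \ref{ss} in the role of Bost's theorem. For a different passage from one finite field to a number field, see Xie and Yang \cite{XY}.

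In case (2) the only difficulty is a group $\SL_m$ acting through an exterior power. The absolute Tate cycles then define a formal subvariety of the moduli space, and we prove that it is algebraic. The criterion of \cite{Bo} does not apply directly, because the complex leaf is a bounded domain. We therefore use many Hecke translates at once. By Theorem \ref{ss}, the Galois conjugates of such a translate lie on the $p$-adic leaf in a controlled way. Each prime $p$ then gives a gain of order $(\log p)/p$, as in the height formula for Hecke orbits of elliptic curves \cite{Au}, and the sum of these gains diverges.

We do not prove Ogus' conjecture for all abelian varieties. For instance, for a spin representation Theorem \ref{ss} does not give the analogue of Lemma \ref{compat}. Nor do we prove the Mumford--Tate conjecture in case (2).

\subsection*{Organization of the paper}
Section \ref{secmixed} proves Theorem \ref{mixed}, and Section \ref{sectori} proves Theorems \ref{oneplace} and \ref{main}(1). Section \ref{secmain} proves Theorem \ref{main}(2). The two Diophantine inputs, Theorem \ref{ss} and Proposition \ref{alg}, are established in Sections \ref{secss} and \ref{secalg}.

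\subsection*{Notation and conventions}
We fix $K\subset\Qb\subset\bC$. A finite place $v$, of residue characteristic $p$, is extended to an embedding $\Qb\subset\bC_v$. It is \emph{good} if $p>2$, $v$ is unramified, and the object in question has good reduction. Realizations are homological. Thus $H(A)=H^1_{\mathrm{dR}}(A/K)^\vee$ is the Lie algebra of the universal vector extension $E(A)$, and $\Fil\subset H(A)$ is that of the vector part. The \emph{linear Frobenius} $\pi_v=\varphi_v^{-[K_v:\bQ_p]}$ is the action of the Frobenius endomorphism of the reduction. It is semisimple, and $T_v$ is the neutral component of the algebraic group it generates. Neither $T_v$ nor the truth of Ogus' conjecture changes under isogenies or finite extensions of $K$. By \cite{De82,Og,Bl}, $G\MT(A)$ is a $\Qb$-subgroup of $\GL(H(A)_{\Qb})$ containing $\Phi_v(A)$ for almost all $v$.

\numberwithin{theorem}{subsection}
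\section{Absolute Tate cycles and the weight filtration}\label{secmixed}
In this section we recall the realizations of $1$-motives and prove Theorem \ref{mixed}. We may assume that $X=\bZ^a$ and that the torus in $J$ is $\bG_m^b$. If $A\ne0$, a polarization makes the Tate object a summand of $H(A)^{\otimes2}$, so the groups attached to $\gr\cM$ are those attached to $A$, and Ogus' conjecture for $A$ implies it for $\gr\cM$. If $A=0$, then $\Phi_v(\gr\cM)=G\MT(\gr\cM)$, and Ogus' conjecture for $\gr\cM$ follows from the Chebotarev theorem. So we assume that $\cM$ is not pure.

\subsection{Realizations}
\begin{para}\label{facts}
We have $H=\Lie J^\natural$, where $[u^\natural\colon X\to J^\natural]$ is the universal vector extension of $\cM$. The Frobenii come from the crystalline realization \cite{ABV}. We use three facts, the last two for almost all $v$.
\begin{enumerate}
\item Every mixed Hodge substructure of the rational Betti realization comes from a sub-$1$-motive up to isogeny \cite[10.1.3]{De74}.
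\item The map $x\mapsto\log_vu^\natural(x)$ is the Frobenius-equivariant section of $H_{K_v}\to X\otimes K_v$ \cite[\S\S3--4]{ABB}.
\item The Cartier duality $H(\cM^\vee)\cong H^\vee(1)$ of \cite[10.2]{De74} is compatible with the Betti realization and with $\varphi_v$.
\end{enumerate}
The compatibility with $\varphi_v$ can be seen as follows. The $1$-motives with given graded pieces form a family over a torus torsor on $A^a\times(A^\vee)^b$. The duality is a horizontal tensor of the $F$-crystal of this family \cite{ABV,AB}. It is Frobenius-invariant at the split $1$-motive, and hence everywhere.
\end{para}

\subsection{The $1$-motive of gradings}
A \emph{grading} is an endomorphism of $H$ that preserves the weight filtration and acts on $\gr_iH$ by $i$. Let $\cE\subset\End(H)$ be the span of the gradings. It is an extension of the trivial object by $W_{-1}\End(H)$.

\begin{lemma}
With its de Rham, Betti and Frobenius structures, $\cE$ is the realization of a $1$-motive $[\bZ\to U]$.
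\end{lemma}
\begin{proof}
By \ref{facts}(3), the subspaces $\Hom(\gr_0H,H)$ and $\Hom(H,W_{-2}H)$ of $\End(H)$ are the realizations of $\cM^a$ and $(\cM^\vee)^b$. They meet in their common toric part $\Hom(\gr_0H,W_{-2}H)$. So their sum is the realization of a quotient of $\cM^a\oplus(\cM^\vee)^b$, with lattice $\End(\bZ^a)\oplus\End(\bZ^b)$. This sum consists of the endomorphisms that preserve the weight filtration and vanish on $\gr_{-1}H$. Take the sub-$1$-motive with the same semiabelian part and with lattice $\bZ\cdot(1,-1)$. Its realization consists of those $e$ that act on each $\gr_iH$ by $c(i+1)$, for some scalar $c$. The map $e\mapsto e-c$ identifies it with $\cE$.
\end{proof}

Let $U'$ be the neutral component of the Zariski closure of the image of $\bZ$ in $U$. Choose $k\ge1$ such that $k\bZ$ maps into $U'$, and let $\cE'\subset\cE$ be the realization of $[k\bZ\to U']$.

\begin{proposition}\label{grad}
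For almost all $v$, we have $\cE\cap\Lie\Phi_v(\cM)=\cE'=\cE\cap\Lie G\MT(\cM)$.
\end{proposition}
\begin{proof}
Both Lie algebras contain a grading $\delta$. For $G\MT$ this is standard. The weights of the eigenvalues of $\pi_v$ define a cocharacter of $T_v$, whose derivative is a grading $\delta_v$. Both groups stabilize $\cE'$. Now $\ad\delta$ is semisimple and is invertible on $W_{-1}\End(H)$, so $\delta$ spans the kernel of $\ad\delta$ on $\cE$. As $\cE'$ is stable under $\ad\delta$ and surjects onto $\gr_0\cE$, it contains $\delta$. The two intersections are spanned by gradings, so they lie in $\cE'$.

The space $\cE\cap\Lie G\MT(\cM)$ is a mixed Hodge substructure that surjects onto $\gr_0\cE$. By \ref{facts}(1) and the definition of $U'$, it contains $\cE'$.

Let $P\in U'^\natural(\Qb)$ be the image of $k$. By \ref{facts}(2), $\log_vP=k\delta_v$. Let $\cE''$ be the smallest $\Qb$-subspace of $\cE'$ whose $\bC_v$-span contains this vector. By the $p$-adic analytic subgroup theorem \cite[Thm.~2.2]{FP}, there is an algebraic subgroup $U''\subset U'^\natural$ with $P\in U''$ and $\Lie U''\subset\cE''$. This subgroup surjects onto $U'$, so $U'^\natural/U''$ is a quotient of the vector part. A nonzero map from it to $\bG_a$ would split a nonzero pushout of the universal extension of $[k\bZ\to U']$, which is impossible. Hence $U''=U'^\natural$, and $\cE'=\cE''\subset\Lie\Phi_v(\cM)$.
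\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Identify $H_\bC$ with $\gr H_\bC$ by a grading $\delta\in\cE'_\bC$. By Proposition \ref{grad}, the Lie algebras of $\Phi_v(\cM)$ and $G\MT(\cM)$ are graded by $\ad\delta$ and have the same negative part $W_{-1}\cE'$. Their parts of degree zero are the Lie algebras of $\Phi_v(\gr\cM)\subset G\MT(\gr\cM)$. All these groups are connected, so the first assertion follows.

Let $I$ be the space of tensors of a given type that are killed by $\cE'$. By Proposition \ref{grad}, it contains all absolute Tate cycles and all Hodge cycles of that type. It is defined over $K$, stable under almost all $\varphi_v$, and underlies a Hodge substructure. Since $\delta$ kills $I$, we have $I\subset W_0$ and $I\cap W_{-1}=0$. Thus $s\mapsto\gr_0s$ embeds $I$ in the tensors of $\gr\cM$, compatibly with all three structures. So $s\in I_\bC$ is absolute Tate, or Hodge, exactly when $\gr_0s$ is.
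\end{proof}

\section{Frobenius tori and the Mumford--Tate group}\label{sectori}
In this section we assume that $G_\ell=G_\ell(A)$ is connected, so that the endomorphisms of $A$ are defined over $K$. We compute the centralizer of $\Phi_v(A)$ and deduce Theorems \ref{oneplace} and \ref{main}(1).

\subsection{The centralizer}
\begin{para}\label{generic}
Call a good place $v$ of degree one \emph{generic} if $\pi_v$ generates a torus whose rank is that of $G_\ell$. This rank is independent of $\ell$, and the generic places have density one, by Serre's theorem \cite[Cor.~3.8]{Chi}. We discard finitely many of them whenever convenient.

For $e\in\End(A)\otimes\Qb$, the traces of $e\pi_v^k$ on $H(A)$ and on the $\ell$-adic Tate module agree. By Faltings' theorem and \cite[Thm.~5.10, Table 4.2]{Pi}, the $\ell$-adic counterpart of a constituent is an irreducible minuscule representation of $G_\ell$: its weights have multiplicity one and form one Weyl orbit. So for generic $v$ the eigenvalues of $\pi_v$ on a constituent are distinct, and constituents belonging to different simple factors of $\End(A)\otimes\Qb$ share no eigenvalue. Compare \cite[Lem.~4.1.3, 4.1.7]{Ta}.
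\end{para}

\begin{proposition}\label{cent}
Let $v$ be generic and let $\Phi_v(A)\subset G\subset G\MT(A)$ be a connected $\Qb$-group. Then $G$ is reductive, acts irreducibly on each constituent, and has centralizer $\End(A)\otimes\Qb$.
\end{proposition}
\begin{proof}
A $G$-stable subspace $W$ of a constituent $V$ is a sum of eigenspaces of $\pi_v$. Theorem \ref{ss} with $\Lambda=W$ gives $W=0$ or $W=V$. So $H(A)$ is a faithful semisimple representation of $G$, and \ref{generic} determines which constituents are isomorphic.
\end{proof}

Together with Theorem \ref{mixed} and \cite[10.1.3]{De74}, this gives a form of the theorem of \cite{ABB} at one place.

\begin{corollary}
For generic $v$, the commutant of $T_v$ in $\End(H(\cM)_{\Qb})$ is $\End(\cM_{\bar K})\otimes\Qb$.
\end{corollary}

\subsection{The proofs of Theorem \ref{oneplace} and Theorem \ref{main}(1)}
\begin{para}\label{conclude}
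Assume the Mumford--Tate conjecture for $A$ and let $v$ be generic. The connected reductive groups $\Phi_v(A)\subset G\MT(A)$ have the same rank and the same centralizer. Hence they are equal, by Zarhin's lemma \cite[Lem.~3.2.3]{Ta}. Theorem \ref{oneplace} now follows from Theorem \ref{mixed}.

For Theorem \ref{main}(1), enlarge $K$ so that $G_\ell$ is connected. An absolute Tate cycle $s$ of $A$ is fixed by $\Phi_v(A)$ for almost all $v$, hence by $G\MT(A)$. So $s=\sum a_is_i$ with $a_i\in\Qb$ and linearly independent Hodge cycles $s_i$. The $s_i$ are absolute Tate, so each $a_i$ is fixed by almost all Frobenius automorphisms and is rational by the Chebotarev theorem. Thus Ogus' conjecture holds for $A$, and for $\cM$ by Theorem \ref{mixed}.\qed
\end{para}

\section{The main theorem without the Mumford--Tate conjecture}\label{secmain}
In this section $A$ is as in Theorem \ref{main}(2), and $H=H(A)$. We first reduce to the case of an exterior power. We then compare the absolute Tate cycles with the $p$-adic monodromy group.

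\subsection{Group theoretical preliminaries}
\begin{para}\label{setup}
Choose finitely many absolute Tate cycles $s_\alpha$ whose stabilizer fixes all the others. Let $G$ be the neutral component of this stabilizer, with Lie algebra $\fg$. As in \ref{conclude}, it suffices to prove that $G=G\MT$. We may assume that $A$ is principally polarized, that $G_\ell$ is connected, and that $A[3]$ and the $s_\alpha$ are defined over $K$. Proposition \ref{cent} applies to $G$.

For generic $v$ we have $\varphi_v\in G(K_v)$. So the tensors fixed by $G$ lie in $\Fil^0$ \cite[Prop.~4.15]{Og}, and by \cite[Lem.~1.4.5]{Ki} there is a cocharacter $\mu$ of $G$ of weight $0$ on $\Fil$ and $1$ on a complement; see \cite[Lem.~3.2.7]{Ta}. We enlarge $K$ so that $\mu$ is defined over it.

Let $v\mid p$ be generic. The functor $D_{\mathrm{cris}}$ turns $G_p$ into a form $G'\subset\GL(H_{K_v})$, with Lie algebra $\fg'$. The group $G'$ is cut out by tensors in $\Fil^0$, has $T_v$ as a maximal torus, and has a cocharacter $\mu'$ over $\bQ_p$ splitting $\Fil$. The valuations of the eigenvalues of $\pi_v$ define the Newton cocharacter $\nu\in X_*(T_v)_\bQ$. It lies in the convex hull of the conjugates of $\mu'$ in $T_v$ \cite[Thm.~1.3, 2.3]{Pi}.

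Fix a constituent $V$. It has dimension $n\ge2$, and every constituent is isomorphic to $V$ or $V^\vee(1)$. So the derived groups of $G$, $G'$ and $G\MT$ act faithfully and irreducibly on $V$.
\end{para}

\begin{lemma}\label{graph}
Let $H=H^0\oplus H^1$ be the weight decomposition for a cocharacter that fixes a tensor $s$, and let $c\in\Hom(H^0,H^1)$. Then $s$ lies in $\Fil^0$ for the filtration defined by the graph of $c$ if and only if $c$ kills $s$.
\end{lemma}
\begin{proof}
The condition says that $\exp(-c)s$ has only weights $\le0$, while $\exp(-c)s-s$ has only positive weights.
\end{proof}

The next lemma and Lemma \ref{ord} adapt arguments of Pink \cite[\S\S5, 7]{Pi}.

\begin{lemma}\label{indec}
As a $\Lie T_v$-module, $V$ is not a tensor product of two modules of dimension $>1$. In particular, the derived groups of $G$, $G'$ and $G\MT$ are almost simple.
\end{lemma}
\begin{proof}
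Let $\Omega$ be the set of weights of $T_v$ on $V$, translated to have barycenter $0$, and let $R$ be its real span. Give $R$ the inner product dual to $\sum_{\omega\in\Omega}\omega^2$. Let $\Gamma$ be the group of isometries that send $\Omega$ to $\pm\Omega$. Both $\Gal(\Qb/\bQ)$, acting on the eigenvalues of $\pi_v$, and the Weyl group of $G'$ act through $\Gamma$. The Weyl group is transitive on $\Omega$, so $\Omega$ lies on a sphere.

A tensor decomposition writes $\Omega$ as a sum $\Omega_1+\Omega_2$. Since a parallelogram inscribed in a sphere is a rectangle, this sum is an orthogonal product. The edges of the convex hull of $\Omega$ span $R$, and each edge is parallel to a factor of any such product. Hence any two product decompositions have a common refinement. There is therefore a finest one, $\Omega=\prod_{k=1}^s\Omega_k$ with $R=\bigoplus R_k$, and $\Gamma$ permutes the $R_k$.

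As $\mu'$ has at most two weights on $V$, it is nontrivial on at most one simple factor of $G'$. Let $R'$ be the span of the roots of this factor, or $0$ if there is none. It is a sum of some $R_k$, which the Weyl group permutes transitively because it acts irreducibly on $R'$. The cocharacter $\nu$ kills $R'^\perp$. So if a character $\chi\in R$ of $T_v$ is orthogonal to $\Gamma R'$, then all absolute values of $\chi(\pi_v)$ equal $1$, and $\chi=0$. Thus $\Gamma$ is transitive on the $R_k$, and $n=|\Omega_1|^s$. The hypothesis gives $s=1$.
\end{proof}

\begin{lemma}\label{exterior}
Either $G=G\MT$, or there are $m\ge5$ and $2\le j\le m-2$ with the following property. The group $G^{\der}$, and $G'^{\der}$ for every generic $v$, act on $V$ geometrically as $\SL_m$ on $\bigwedge^j$, with Hodge cocharacter $\mathrm{diag}(t,1,\dots,1)$ modulo the center. In either case $G\cdot G\MT^{\der}=G\MT$.
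\end{lemma}
\begin{proof}
The torus $G\MT/G\MT^{\der}$ has dimension $2$ if $F\ne\bQ$ and $\dim(\Fil\cap V)\ne n/2$, and dimension $1$ otherwise. It is generated by the images of the scalars and of $\mu$. This proves the last assertion.

By Lemma \ref{indec} and \cite[Table 4.2]{Pi}, $V$ is a standard representation of $G^{\der}$, an exterior power as in the statement, or a spin or half-spin representation of dimension at least $4$. The last case is excluded because $n$ is not a perfect power.

If $G^{\der}=\SL(V)$, then $G=G\MT$. If $G^{\der}$ is $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, then $\dim(\Fil\cap V)=n/2$. So the connected center of $G$ consists of the scalars, and $V\cong V^\vee(1)$ as $G$-modules. By Proposition \ref{cent} this isomorphism is $G\MT$-equivariant, and again $G=G\MT$.

In the remaining case $G'^{\der}$ has rank at most $m-1<n/2$, since $T_v\subset G$. So it is not standard, and acts as some $\SL_{m'}$ on $\bigwedge^{j'}$. Counting $\dim V$ and $\dim(\Fil\cap V)$ gives $\binom{m'}{j'}=\binom mj$ and $j'/m'=j/m$. Hence $(m',j')=(m,j)$.
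\end{proof}

\subsection{The case of an exterior power}
From now on we assume the second alternative of Lemma \ref{exterior}, and we put $d=m-1$.

\begin{lemma}\label{ord}
The ordinary generic places have density one.
\end{lemma}
\begin{proof}
The roots of $G'$ are the edge vectors of the convex hull of $\Omega$, so they form a Galois-stable set. Hence $\tau_v=\sum_\alpha\alpha(\pi_v)$, summed over the roots, lies in $\bZ[1/p]$, and $|\tau_v|\le m^2$. The sum of the edge vectors also defines a nonconstant class function on the connected group $G_\ell$, whose value at Frobenius is $\tau_v$. By the Chebotarev theorem, $\tau_v\notin\bZ$ for a set of $v$ of density one. For such $v$ some root has $\langle\alpha,\nu\rangle\le-1$. But $\nu$ lies in the simplex spanned by the conjugates of $\mu'$, and only the vertices of this simplex have that property. So the slopes are $0$ and $1$.
\end{proof}

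For ordinary $v$, superscripts denote weight spaces for $\nu$.

\begin{lemma}\label{compat}
If $v$ is ordinary and generic, then $\fg_{K_v}^1=\fg'^1$.
\end{lemma}
\begin{proof}
The subspace $\Fil$ is the graph of some $c\in\Hom(H^0,H^1)$, and $c\in\fg^1\cap\fg'^1$ by Lemma \ref{graph}. Over $\bC_v$, write $c=\sum_{i\ge2}c_iE_{1i}$ in terms of the root vectors of $(G',T_v)$.

Suppose that $c_i=0$. Then the cocharacter of $T_v$ that singles out the $i$th coordinate commutes with $c$ and preserves $\Fil$. It splits $V$ into the representations $\bigwedge^j$ and $\bigwedge^{j-1}$ of $\SL_{m-1}$. The second summand $\Lambda$ is a sum of eigenspaces of $\pi_v$, and
$$\frac{\dim(\Fil\cap\Lambda)}{\dim\Lambda}=1-\frac{j-1}{m-1}>1-\frac jm=\frac{\dim(\Fil\cap V)}{\dim V}.$$
This contradicts Theorem \ref{ss}. So every $c_i$ is nonzero. As $\fg$ is stable under $T_v$, it contains every $E_{1i}$. Finally $\dim\fg^1=\dim G\cdot\Fil=d$.
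\end{proof}

\begin{para}
Let $S$ be the moduli scheme over $\bZ[1/3]$ of principally polarized abelian varieties with level $3$ structure. Let $\cA$ be the universal family, and let $x\in S(K)$ correspond to $A$. The Gauss--Manin connection identifies the completion of $S_K$ at $x$ with that of the Lagrangian Grassmannian of $H$ at $\Fil$. Let $\widehat Z$ correspond to the orbit $G\cdot\Fil$. It is smooth of dimension $d$. By Lemma \ref{graph}, it is the locus where the horizontal extensions of the $s_\alpha$ remain in $\Fil^0$.
\end{para}

\begin{proposition}\label{alg}
The Zariski closure $Z$ of $\widehat Z$ has dimension $d$.
\end{proposition}

We prove this in Section \ref{secalg}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
On the universal cover of the smooth locus of $Z_\bC$, the period map has open image in the projective variety $G\cdot\Fil$. So the monodromy preserves this variety. The generic Mumford--Tate group $G_Z$ contains $G\MT$ and commutes with $\End(A)$, so $G_Z^{\der}$ is almost simple by Lemma \ref{indec}. The connected algebraic monodromy group is normal in $G_Z^{\der}$ \cite[Thm.~1]{An}. It is nontrivial because the period map is not constant, so it equals $G_Z^{\der}$.

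Hence $G\MT\cdot\Fil=G\cdot\Fil$. The Lie algebras $\fg\subset\Lie G\MT$ therefore have the same parts of weights $\pm1$ for $\mu$. These parts generate the simple Lie algebra $\Lie G\MT^{\der}$, so $G=G\MT$ by Lemma \ref{exterior}. We conclude as in \ref{conclude}.
\end{proof}

\section{Frobenius eigenspaces and algebraic subspaces}\label{secss}
This section is independent of the previous ones. We prove Theorem \ref{ss}, starting from the case of a subspace that comes from an abelian subvariety of the reduction.

\subsection{An auxiliary function}
\begin{proposition}\label{aux}
Let $B$ be an abelian variety of dimension $g$ over $K$, let $v$ be a good place, and let $C$ be an abelian subvariety of dimension $b$ of the reduction. Let $\Lambda\subset H(B)_{K_v}$ be the crystalline homology of $C$, let $W\subset H(B)_{\Qb}$ be a subspace, and let $c$ be the codimension of $W+\Lambda$ over $\bC_v$. If $0<\eta<1$ and $\eta(g-b)<c$, then there is an abelian subvariety $B'\ne B_{\Qb}$ such that $W+H(B')$ has codimension at least $\eta\dim B/B'$.
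\end{proposition}
\begin{proof}
Put $E=E(B)$. Let $T$ be a large integer, $D=\lfloor T^{1-\eta}\rfloor$ and $U=\lfloor T\log^2T\rfloor$. Implied constants do not depend on $T$.

\emph{Step 1: sections.} Choose a symmetric line bundle $L$ on $B$ that is very ample on the model at $v$. Choose algebraically independent sections $s_0,\dots,s_g$, integral at $v$, such that $s_0$ generates $L$ along the zero section. The torsor of connections on $L$ has a nondegenerate class in $H^1(B,\Omega^1)$, so it is isomorphic to $E$ as an affine bundle over $B$. Thus $L$ acquires a connection $\nabla$ on $E$.

Let $\partial_1,\dots,\partial_g$ be invariant vector fields on $E$ that lift a basis of $\Lie B$. In a local trivialization of $L$ on $B$, they act on $L^D$ by $\nabla_i=\partial_i+Dy_i$, where the $y_i$ are affine coordinates on the fibers. After scaling the $\partial_i$, these operators are integral at $v$. Consider the sections
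$$\nabla^\beta s^\alpha,\qquad|\alpha|=D,\quad|\beta|\le T.$$
Such a section has degree $|\beta|$ on the fibers, with leading term $D^{|\beta|}y^\beta s^\alpha$. So these sections are linearly independent, and their number is $\gg(DT)^g$.

\emph{Step 2: a formal neighborhood.} Lift $C$ to a formal abelian scheme $\widetilde C$ over $\cO_v$. Since the universal extension is a crystal \cite[Ch.~II]{MM}, the inclusion of $C$ induces a homomorphism $\iota\colon E(\widetilde C)\to E$ of $p$-adic formal groups whose tangent map has image spanning $\Lambda$. Let $\cO$ be the ring of integers in the $v$-adic completion of a number field over which $W$ is defined, with uniformizer $\varpi$. Put $r=2g-2b-c$, and choose integral $w_1,\dots,w_r\in W$ that form a basis of $(W+\Lambda)/\Lambda$. We obtain a homomorphism over $\cO$,
$$\psi\colon\mathfrak X=E(\widetilde C)\times\Spf\cO[[t_1,\dots,t_r]]\to E,\qquad(z,t)\mapsto\iota(z)+\exp\Big(p\sum t_iw_i\Big),$$
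whose tangent map has image spanning $W+\Lambda$.

Multiplication by $p$ kills the vector part of $E(C)$, so its image $\Gamma$ is an abelian variety of dimension $b$. Let $\cI\ni\varpi$ be the ideal of $\Gamma\times\{0\}$ in $\mathfrak X$. The bundle $\cI/\cI^2$ on $\Gamma$ has rank $1+b+r$. It is an extension of trivial bundles, because the conormal bundle of a subgroup is trivial. Since $\cI^k/\cI^{k+1}$ is its $k$th symmetric power and $h^0(\Gamma,\psi^*L^D)\ll D^b$, we get
$$\log\#H^0(\mathfrak X,\psi^*L^D/\cI^U)\ll U^{1+b+r}D^b=T^{1+2g-c-\eta b+o(1)}.$$
The logarithm of the number of linear combinations of our sections with integer coefficients in $[0,2^T]$ is $\gg T^{1+2g-\eta g}$. This is larger, by the hypothesis on $\eta$. So there is a nonzero combination $f$, with integer coefficients of size at most $2^T$, such that $\psi^*f\equiv0\pmod{\cI^U}$.

\emph{Step 3: vanishing.} Choose a basis of $W$ whose elements are images of integral invariant derivations of $\mathfrak X$. At the origin, $\psi^*(f/s_0^D)$ lies in the $U$th power of the maximal ideal. So every derivative of $f/s_0^D$ of order at most $T$ along this basis has a value at $0$ divisible by $\varpi^{U-T}$. These values lie in a fixed number field. They have height $O(T\log T)$, by Leibniz' rule in the coordinate ring of the affine set $\{s_0\ne0\}$. By the product formula, they vanish.

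\emph{Step 4: the zero estimate.} Put $k=\lfloor T^{\eta/2}\rfloor$. Then $[k]^*f$ is a section of $L^{k^2D}$, with $k^2D\le T$, of degree at most $T$ on the fibers. After multiplication by a power of $s_0$, it becomes a form of degree $T$ in a fixed projective embedding of $E$. It vanishes to order $>T$ along $W$ at every point of the group $E[k]$. Philippon's zero estimate \cite[Thm.~2.1]{Ph} gives a connected subgroup $E'\ne E$ with
$$T^{\dim(W+\Lie E')/\Lie E'}\cdot\#\big((E[k]+E')/E'\big)\ll T^{\dim E/E'}.$$
Let $B'$ be the image of $E'$ in $B$. A universal extension has no nonzero vector group quotient, so $E'\supset E(B')$, and in particular $B'\ne B$. The second factor on the left is at least $k^{2\dim B/B'}$. For large $T$, comparing exponents shows that $W+\Lie E'$ has codimension at least $\eta\dim B/B'$.
\end{proof}

\subsection{The proof of Theorem \ref{ss}}
\begin{para}
Write $n,w,\lambda$ for the dimensions of $V,W,\Lambda$, and $c$ for the codimension of $W+\Lambda$ in $V$. The assertion is that $cn\le(n-w)(n-\lambda)$, so we may assume $c>0$.

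Let $V$ be the image of the idempotent $e$. Choose a number field $Q\subset\Qb$ of degree $\rho\ge2$ that contains the eigenvalues of $\pi_v$ and satisfies $e\in\End(A)\otimes Q$. Put $B=e(A\otimes Q)$, an abelian variety up to isogeny with an action of $Q$. Its algebra of $Q$-linear endomorphisms is $Q$, so it has no nontrivial $Q$-stable abelian subvariety. We have $H(B)_{\Qb}=\bigoplus_\tau V_\tau$, summed over the embeddings $\tau$ of $Q$, with $V_{\mathrm{id}}=V$. A polynomial in $\pi_v$ with coefficients in $Q$ cuts out a $Q$-stable abelian subvariety $C$ of the reduction whose homology has $\mathrm{id}$-component $\Lambda$. The homology of an abelian variety with an action of $Q$ has components of equal dimension, so $2g=n\rho$ and $2b=\lambda\rho$.

Put $\widetilde W=W\oplus\bigoplus_{\tau\ne\mathrm{id}}V_\tau$, and let $c(B')$ be the codimension of $\widetilde W+H(B')$. Let $\eta_0$ be the maximum of $c(B')/\dim(B/B')$ over $B'\ne B$. Since $c\le n-\lambda\le g-b$, Proposition \ref{aux} gives $\eta_0\ge c/(g-b)$.

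The function $c(B')-\eta_0\dim B/B'$ is nonpositive and supermodular. So there is a smallest $B'$ at which it vanishes. This $B'$ is proper and $Q$-stable, hence zero. Therefore $(n-w)/g=\eta_0\ge c/(g-b)$, which is the assertion.\qed
\end{para}

\section{Algebraization by Hecke translates}\label{secalg}
In this section we prove Proposition \ref{alg}. We put an arithmetic structure on the tangent space $\fz$ of $\widehat Z$, enlarge it by means of Hecke translates, and apply a slope inequality. Arithmetic degrees are normalized so that they do not depend on the base field.

\subsection{Local charts}
\begin{para}\label{charts}
For almost all $v$, the germ $\widehat Z$ extends to a closed formal subscheme $\Spf\cO_v[[t_1,\dots,t_d]]$ of $S$ through $x$. To see this, use Faltings' description of the universal deformation \cite[1.5.1]{Ki}, with the cocharacter $\mu$. Its filtered module is constant, and its Frobenius is $\varphi_v$ composed with the universal point of the unipotent group opposite to the filtration. Restrict to the part of this group that lies in $G$. There the polarization lifts, and the constant tensors $s_\alpha$ are Frobenius-invariant and lie in $\Fil^0$. They are horizontal, since Frobenius fixes $\nabla s_\alpha$ and raises its order of vanishing at $t=0$.

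At the remaining places, including the archimedean ones, the period map is analytic near $x$. We choose a chart of $\widehat Z$ on a small closed polydisc, or on a ball in the archimedean case. At a finite place we take it so small that it maps to the formal neighborhood of one point of a toroidal compactification over $\bZ$ \cite{FC}, and that each local equation of the boundary becomes a constant times a $1$-unit. By Abhyankar's lemma, $\cA[N]$ is then constant on the chart over $\bC_v$ for every $N$ prime to $v$. The same is clear for the other charts.

Taking the charts as unit balls makes $\fz$ a Hermitian vector bundle over $\cO_K$.
\end{para}

\begin{para}\label{ST}
Let $\cP$ be the set of large primes $p$ that split completely in $K$ and are such that every $v\mid p$ is ordinary and generic. It has positive density, by Lemma \ref{ord}.

Let $p\in\cP$ and $\bT=T_pA$. A place of $\Qb$ above $p$ gives an exact sequence $0\to\bT^{\mathrm m}\to\bT\to\bT^{\mathrm{et}}\to0$. The deformation space of the reduction over $W(\bar\bF_p)$ is a formal torus with Tate module $\Hom(\bT^{\mathrm{et}},\bT^{\mathrm m})$. The Hodge filtration of the lift with parameter $q$ is the graph of $\pm\log q\in\Hom(H^0,H^1)$ \cite{Ka,De81}. Put
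$$\fu=\Lie G_p\cap\Hom(\bT^{\mathrm{et}},\bT^{\mathrm m}),$$
and let $\cT$ be the subtorus with Tate module $\fu$. Its Lie algebra spans $\fg'^1$, which is $\fg^1$ by Lemma \ref{compat}. By Lemma \ref{graph}, the chart of $\widehat Z$ at this place is therefore $q_0\cT$, where $q_0$ is the parameter of $A$.

For a Lagrangian subgroup $C\subset A[p]$, let $\bT_C\supset\bT$ be the Tate module of $A/C$, and define the lattice
$$\fu(C)=\fu+\big(\fu[1/p]\cap\End(\bT_C)\big).$$
\end{para}

\begin{lemma}\label{Yp}
For each $p\in\cP$ fix a place $v\mid p$ of $K$. There is a set $Y_p$ of Lagrangian subgroups of $A[p]$ with the following properties.
\begin{enumerate}
\item It is stable under $1+\fu$, for every place above $p$.
\item For any fixed finite extension $K'$ of $K$, the group $\Gal(\Qb/K')$ is transitive on $Y_p$ for almost all $p$.
\item Take any place above $v$ and any proper subspace of $\fu\otimes\bar\bF_p$. For a proportion at least $1/(2p)$ of the $C\in Y_p$, there is $e\in\fu\cap p\,\fu(C)$ whose reduction lies outside this subspace.
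\end{enumerate}
\end{lemma}
\begin{proof}
By Wintenberger \cite[Thm.~1, 2]{Wi}, for large $p$ the closure $\mathcal G$ of $G_p$ in $\GL(\bT)$ is reductive, and the Galois image contains the image of $\mathcal G^{\mathrm{sc}}(\bZ_p)$. Fix a place above $v$. The stabilizer of $\bT^{\mathrm m}$ is a parabolic subgroup of type $(1,m-1)$, so $\mathcal G^{\mathrm{sc}}$ is split. We identify it with $\SL_m$ in such a way that $\fu=\bigoplus_{i\ge2}\bZ_pE_{1i}$.

Let $\lambda_i$ be the cocharacter of $\mathcal G$, with weights $0$ and $1$ on $\bT$, that singles out the $i$th coordinate. Let $C_i\subset A[p]$ be its space of weight $0$. Let $Y_p$ be the common $\mathcal G(\bF_p)$-orbit of the $C_i$. It is in $\SL_m(\bF_p)$-equivariant bijection with the set of hyperplanes in $\bF_p^m$, where $C_i$ corresponds to $\{x_i=0\}$. This gives (1), and (2) follows from Wintenberger's theorem over $K'$.

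We have $\bT_{C_2}=p^{-1}\lambda_2(p)\bT$, and $E_{12}$ has weight $-1$ for $\lambda_2$. So $p^{-1}E_{12}\in\End(\bT_{C_2})$. Conjugating by the Levi subgroup, we find that $p^{-1}e\in\fu(C)$ whenever $e\in\fu$ is primitive and $C$ corresponds to the kernel of $e$ in $\bF_p^m$. At least $p^{m-2}$ lines of $\fu/p$ lie outside a given proper subspace, and $|Y_p|<2p^{m-1}$. This proves (3) for the chosen place, and hence for its Galois conjugates.
\end{proof}

\subsection{The Hecke translates}
\begin{para}
Let $N$ be a product of distinct primes in $\cP$. Put $Y=\prod_{p\mid N}Y_p$, viewed as a set of subgroups of $A[N]$, and $L=K(A[N])$. Fix a projective embedding of $S$. Each $C\in Y$ extends over $\widehat Z_L$, and the quotient $\cA/C$ defines a map $\phi_C\colon\widehat Z_L\to S$. For a form $f$ we write $f\circ\phi_C$ for its pullback, normalized by a fixed coordinate that does not vanish at $\phi_C(x)$.

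We define a Hermitian bundle $\fz_C$ over $\cO_L$ as follows. It agrees with $\fz$ away from $N$. At each place above $p\mid N$, the lattice $\Lie\cT$ given by $\fu$ is replaced by the lattice given by $\fu(C_p)$. This lattice is canonical, so it descends to the completion of $L$.
\end{para}

\begin{lemma}\label{slope}
For every real $a$ there is an $N$ such that, for all $C\in Y$, every nonzero quotient of $\fz_C$ has slope at least $a$.
\end{lemma}
\begin{proof}
The slopes only increase with $N$. By compactness, we may fix $(C_p)\in\prod_{p\in\cP}Y_p$ and treat the bundles $\fz_k$ formed with the first $k$ primes. For a subspace $F\subset\fz_{\Qb}$, put $\theta_k(F)=\widehat{\deg}_k F-a\dim F$. This function is supermodular, and Harder--Narasimhan theory provides a largest subspace $F_k$ at which it is maximal. We must show that $F_k=\fz$ for some $k$.

The function $\theta_{k+1}-\theta_k$ increases with $F$. Hence
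$$\theta_{k+1}(F_k+F_{k+1})-\theta_{k+1}(F_{k+1})\ge\theta_k(F_k+F_{k+1})-\theta_k(F_{k+1})\ge\theta_k(F_k)-\theta_k(F_k\cap F_{k+1})\ge0,$$
so $F_k\subset F_{k+1}$. The $F_k$ therefore stabilize at a subspace $F$, defined over some finite extension $K'$ of $K$.

Suppose that $F\ne\fz$. For large $p$, consider the places above one place of $K'$ over $v$. By Lemma \ref{Yp}(2),(3), at a proportion at least $1/(2p)$ of them the lattice of $\fz/F$ grows by an index of valuation at least $1$. So the prime $p$ increases the degree of $\fz/F$ by at least $(\log p)/(2p[K':\bQ])$. The sum of these terms over $\cP$ diverges. Thus $\theta_k(\fz)>\theta_k(F)$ for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{schwarz}
Fix $N$. There are constants $c_w\ge1$, indexed by the places of $L$ and almost all equal to $1$, with the following property. Let $f$ be a form of degree $D$ over $\bZ$ such that $f\circ\phi_C$ vanishes to order at least $T$ for every $C\in Y$. Then for each $C$, the term of degree $T$ of $f\circ\phi_C$ is bounded by $c_w^D|f|_w$ on the $w$-adic unit ball of $\fz_C$. Here $|f|_w$ is the largest absolute value of a coefficient.
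\end{lemma}
\begin{proof}
If $w\nmid N$, then $\phi_C$ extends to the chart of \ref{charts}, and it is integral for almost all $w$. Cauchy's inequality gives the bound.

Let $w\mid p\mid N$. The prime-to-$p$ part of $C$ is constant on the chart, and we suppress it. Parametrize the chart by $q_0u^p$, with $u\in\cT$. Over the ring of integers $\cO$ of $\bC_w$, the group scheme $\cA[p]$ becomes constant, so $\phi_C$ extends to a morphism on $\cT_\cO$. We show that $\xi=f\circ\phi_C$ vanishes to order $T$ on the finite subgroup
$$\Delta=p^{-1}\fu(C)/\fu\subset\cT.$$

First, replacing $u$ by $\zeta u$, with $\zeta\in\cT[p]=\fu/p$, changes the trivialization of $\cA[p]$ by $1\pm\zeta$. By Lemma \ref{Yp}(1), $\xi$ vanishes to order $T$ on $\cT[p]$.

Next, $e\mapsto pe$ maps $\fu$ into $\Hom(\bT_C^{\mathrm{et}},\bT_C^{\mathrm m})$. So it defines a homomorphism $\psi$ from $\cT$ to the deformation torus of the reduction of $A/C$. By the functoriality of Serre--Tate parameters, $\phi_C(u)$ and $\phi_C(1)\psi(u)$ have the same $p$th power. They agree at $u=1$, hence everywhere. Thus $\phi_C$ is invariant under $\ker\psi$. Since $\cT[p]+\ker\psi=\Delta$, the claim follows.

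The image of $\phi_C$ lies in one residue disc. After renormalizing by a coordinate that is a unit there, which accounts for $c_w$, we have $|\xi|\le|f|_w$. Choose coordinates $u_i$ on $\cT$ in which $\Delta$ is defined by the equations $h_i=u_i^{p^{a_i}}-1=0$. By Weierstrass division, $\xi=\sum_\beta\xi_\beta h^\beta$, where $\xi_\beta$ is a polynomial of degree $<p^{a_i}$ in $u_i$ with coefficients bounded by $|f|_w$. The vanishing on $\Delta$ gives $\xi_\beta=0$ for $|\beta|<T$, by induction on $|\beta|$. So the term of degree $T$ at $u=1$ is $\sum_{|\beta|=T}\xi_\beta(1)(dh)^\beta$. In the coordinate $u^p$ of the chart, the lattice $\{|dh_i|\le1\}$ is the one given by $\fu(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
Fix $N$ by Lemma \ref{slope}, with $a=3d\log d+1$. Suppose that $\dim Z>d$. Hecke correspondences are finite, so some $d+2$ of the projective coordinates satisfy no homogeneous relation on the image of a given $\phi_{C_0}$.

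Let $D$ be large and $T_0=\lceil D^{1+1/(2d)}\rceil$. We look for a form $f$ of degree $D$ over $\bZ$ in these coordinates such that every $f\circ\phi_C$ vanishes to order $T_0$. There are $\gg D^{d+1}$ unknowns and $O(D^{d+1/2})$ equations. The equations have height $O(T_0)$, because the $\phi_C$ converge at every place and are integral at almost all. Siegel's lemma gives a nonzero solution of height $O(D)$.

The least order of vanishing $T\ge T_0$ of the $f\circ\phi_C$ is finite. Let it be attained at $C$, with leading term $0\ne\sigma\in\mathrm{Sym}^T\fz_C^\vee$. The Hermitian norm of a form of degree $T$ is at most $d^T$ times its supremum on the unit ball. So Lemma \ref{schwarz} bounds the height of $\sigma$ by $T\log d+O(D)$. On the other hand, the height of $\sigma$ is at least
$$-\widehat\mu_{\max}(\mathrm{Sym}^T\fz_C^\vee)\ge-T\big(\widehat\mu_{\max}(\fz_C^\vee)+2d\log d\big)\ge T(a-2d\log d),$$
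where the first inequality is Bost's bound for symmetric powers \cite[Thm.~7.1]{Ga}. Hence $T=O(D)$, which contradicts $T\ge T_0$.
\end{proof}

\end{document}
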